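# Selberg zeta functions for all semisimple groups, all uniform lattices and all twists

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a noncompact connected semisimple Lie group with finite centre and maximal compact subgroup $K$. Put $\delta=\operatorname{rank}G-\operatorname{rank}K$. Let $\Gamma\subset G$ be discrete and cocompact, and let $\omega$ be a finite-dimensional complex representation of $\Gamma$.

### 1.1 Known results

Deitmar's main theorem [D, Thm 5.1.1] attaches a Selberg zeta function to a cuspidal parabolic $P=MAN$ and a representation $\tau$ of $K_M=K\cap M$. It gives the meromorphic continuation, computes the divisor by $\mathfrak n$-cohomology, and places the divisor on two lines. It has four hypotheses:

1. $\dim A=1$, which forces $\delta\le1$.
2. $\omega$ is unitary.
3. $\Gamma$ is neat.
4. $M$ preserves orientation, or $\tau$ is a restriction from $M$.

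The best other results I know are the following. All references are from memory.

* **Real rank one.** Non-unitary twists were treated by Fried with transfer operators, and by Spilioti and Frahm–Spilioti with Müller's trace formula [Mü].
* **The case $\delta=1$.** Following Moscovici–Stanton [MS], Shen and Shen–Yu [Sh, SY] treat orbifolds and non-unitary twists, for weights coming from virtual representations of $K$.
* **The case $\delta=0$.** For general groups of higher rank I know no improvement of [D].
* **Higher split rank.** Deitmar has a Lefschetz formula inside an open chamber and Dirichlet series on products of half-planes [D, D2]. Guedes Bonthonneau–Guillarmou–Weich [GGW] continue a determinant for Anosov actions. It is built from convolution powers of a bump function and does not specialise to Selberg's function. The paper [D1] treats the particular combinations of form Laplacians that define higher torsion. It may overlap with Theorem B below for those weights.

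This paper removes hypotheses 2, 3 and 4, and removes the restriction $\delta\le 1$. It therefore covers groups such as $SL_n(\mathbb R)$ for $n\ge5$ and complex groups of rank at least two.

### 1.2 Definitions

Let $H=AB$ be a Cartan subgroup stable under the Cartan involution, with real Lie algebra $\mathfrak h=\mathfrak a\oplus\mathfrak b$, where $B\subset K$ and $r=\dim A\ge1$. Choose a parabolic $P=MAN$ and any finite-dimensional representation $\tau$ of $K_M$. Write $\mathfrak m=\mathfrak k_M\oplus\mathfrak p_M$ and $\rho(X)=\frac12\operatorname{tr}(\operatorname{ad}X|\mathfrak n)$. Lengths, and the complex bilinear form $\langle\ ,\ \rangle$, come from the Killing form.

Let $\mathfrak a^-$ be the chamber that contracts $\mathfrak n$. Let $\Omega\supset\mathfrak a^-$ be the component of the complement in $\mathfrak a$ of the walls of the *real* roots. Put $H_\Omega=\exp(\Omega)B$.

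Call $H$ **minimal** if $r=\max(1,\delta)$. Every $G$ has a minimal Cartan subgroup, and there are two cases.

* If $\delta=0$, then $r=1$ and $\Omega=\mathfrak a^-$.
* If $\delta\ge1$, then $H$ is fundamental, there are no real roots, and $\Omega=\mathfrak a$.

Put $W=N_G(H)/H$, $W_M=N_{MA}(H)/H$ and
$$D(h)=|\det(1-\operatorname{Ad}h\mid\mathfrak g/(\mathfrak a+\mathfrak m))|^{1/2}.$$
For a function $\phi$ on $\Omega$, extended by zero, put
$$\psi_\phi(e^Xb)=\sum_{w\in W_M\backslash W}\phi(wX)\operatorname{tr}\tau(wbw^{-1}).$$

We need a value for $\psi_\phi/D$ even where $D=0$. For $h\in H_\Omega$, let $p_h$ be the product of the positive roots $\alpha$ with $h^\alpha=1$. Let $\partial_h$ be the constant-coefficient operator on $\mathfrak h$ that corresponds to $p_h$ under the Killing form. Define
$$[\varphi]_h=\lim_{Y\to0}\frac{\partial_h\big(p_h(Y)\varphi(he^Y)\big)}{\partial_hp_h}.$$
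If $\varphi$ is smooth at $h$, this is $\varphi(h)$. Each quadruple $\pm\alpha,\pm\bar\alpha$ of complex roots contributes $|h^\alpha|^{-1}|1-h^\alpha|^2$ to $D$. Hence $p_h(Y)/D(he^Y)$ is analytic near $0$, and $[\psi_\phi/D]_h$ exists for smooth $\phi$.

Let $\mathcal E$ be the set of $\Gamma$-conjugacy classes $[\gamma]$ that are $G$-conjugate to some $h_\gamma=e^{X_\gamma}b_\gamma\in H_\Omega$. Put $l_\gamma=|X_\gamma|$. Let $v_\gamma$ be the volume of $\Gamma_\gamma\backslash G_\gamma$ for the canonical signed measure of (F4) below. It generalises the Euler-characteristic weight of [D]. Set
$$I_\gamma(\phi)=v_\gamma\operatorname{tr}\omega(\gamma)\,[\psi_\phi/D]_{h_\gamma}.$$
This depends only on finitely many derivatives of $\phi$ at the points $wX_\gamma$. Section 5 shows that it does not depend on the choice of $h_\gamma$.

Let $\pi_1,\pi_2,\dots$ be the composition factors of $L^2(\Gamma\backslash G,\omega)$, constructed in §3. For $\lambda\in\mathfrak a_{\mathbb C}^*$ put
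$$m_\lambda(\pi)=\sum_{p,q}(-1)^{p+q}\dim\big(H_q(\mathfrak n,\pi_K)^{\lambda+\rho}\otimes\wedge^p\mathfrak p_M\otimes V_\tau\big)^{K_M},\qquad m_\lambda=\sum_jm_\lambda(\pi_j).$$
The superscript $\lambda+\rho$ denotes a generalised $\mathfrak a$-eigenspace.

### 1.3 Results

Fix a unit vector $X_0\in\mathfrak a^-$ and write $X=tX_0+y$ with $y\perp X_0$. Correspondingly write $z=(s,\zeta)\in\mathfrak a_{\mathbb C}^*$. Put
$$\Phi(X)=\mathbf 1_{t>0}\,\frac{e^{-|y|^2/4t}}{t\,(4\pi t)^{(r-1)/2}},\qquad Q(z)=s-\langle\zeta,\zeta\rangle .$$
The function $\Phi$ is smooth away from $0$. For $r=1$ we have $\Phi=\mathbf 1_{t>0}/t$ and $Q(z)=s$.

**Theorem A.** *Let $G,\Gamma,\omega,\tau$ be arbitrary and let $H$ be minimal. The series in*
$$Z(z)=\exp\Big(-\sum_{[\gamma]\in\mathcal E,\ l_\gamma>0}I_\gamma(\Phi e^{-z})\Big)$$
*converges absolutely for $\operatorname{Re}s>C(1+|\operatorname{Re}\zeta|^2)$, and $Z$ extends meromorphically to all of $\mathfrak a^*_{\mathbb C}$. Each $m_\lambda$ is a finite sum, and*
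$$\operatorname{div}Z=\sum_\lambda m_\lambda\,\{z:Q(z-\lambda)=0\}.$$
*If $\omega$ is unitary, then $m_\lambda\ne0$ implies $\langle\lambda,\lambda\rangle\in\mathbb R$. If $r=1$ and $\Gamma$ is neat, then $Z(s)$ is Deitmar's $Z_{P,\tau,\omega}(s+|\rho|)$.*

Distinct $\lambda$ give distinct irreducible hypersurfaces, so the divisor determines every $m_\lambda$. For $r=1$, Theorem A is Deitmar's theorem without hypotheses 2–4. Unitarity is used only to place the divisor on $\mathbb R\cup i\mathbb R$.

For $r\ge2$ one can also drop the transversal Gaussian and use the length alone:
$$\mathcal Z(s)=\exp\Big(-\sum_{[\gamma]\in\mathcal E,\ l_\gamma>0}I_\gamma\big(e^{-s|X|}/|X|\big)\Big).$$
This is the direct analogue of Deitmar's Euler product; see (11).

**Theorem B.** *Let $r=\delta\ge2$, with $\Gamma,\omega,\tau$ arbitrary. The series for $\mathcal Z$ converges absolutely for $\operatorname{Re}s\gg0$. Put*
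$$n_\sigma=\sum_{\langle\lambda,\lambda\rangle=\sigma}m_\lambda,\qquad \kappa_r=(4\pi)^{(r-1)/2}\,\Gamma\big(\tfrac{r-1}2\big).$$

1. *For every large $R$, the function*
$$\log\mathcal Z(s)+\kappa_r\sum_{|\sigma|\le2R^2}n_\sigma\,(s^2-\sigma)^{-(r-1)/2}$$
*extends holomorphically to $|s|<R$. The sum is finite, with principal branches for large real $s$. Thus $\mathcal Z$ continues along every path that avoids the discrete set $\{s:n_{s^2}\neq0\}$. For unitary $\omega$ this set lies in $\mathbb R\cup i\mathbb R$.*
2. *If $r$ is odd, then $\log \mathcal Z$ is meromorphic on $\mathbb C$, and $\mathcal Z(-s)=e^{p(s)}\mathcal Z(s)$ with the polynomial*
$$p(s)=\sum_{l_\gamma=0}I_\gamma\big(2\sinh(s|X|)/|X|\big).$$
3. *If $\Gamma$ is torsion-free and $\tau,\omega\ne0$, then infinitely many $n_\sigma$ are nonzero, and $\mathcal Z$ itself is not meromorphic.*

Part 3 shows that the length weight must be modified to get a meromorphic function when $\delta\ge2$. It also shows that the divisor in Theorem A is then infinite.

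**Corollary.** *If $r=\delta\ge2$ and $\Gamma$ is neat, the Ruelle product*
$$\prod_{[\gamma]\in\mathcal E\ \mathrm{primitive}}\det\big(1-\omega(\gamma)e^{-sl_\gamma}\big)^{v_\gamma/l_\gamma}$$
*continues along every path that avoids a certain discrete set. For odd $\delta$ its logarithm is meromorphic on $\mathbb C$.*

These results rest on the following extension of the Lefschetz formula [D, Thm 4.1.3]. It drops hypotheses 2–4 and crosses all walls that do not come from real roots.

**Theorem C.** *For every $H$, minimal or not, and every $\phi\in C_c^\infty(\Omega)$,*
$$\sum_{[\gamma]\in\mathcal E}I_\gamma(\phi)=\sum_\lambda m_\lambda\int_\Omega\phi(X)e^{\lambda(X)}\,dX,\tag{1}$$
*with absolute convergence.*

The strategy of isolating one Cartan subgroup and applying the Hecht–Schmid formula is due to Juhl and Deitmar. The main new estimate is Proposition 3, which controls the $m_\lambda$ without unitarity. I make no claim about non-uniform lattices, or about zeta functions for non-minimal $H$.

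Below, $C,c,k$ denote constants that may change from line to line.

## 2. Quoted results

Let $\Delta(h)=\prod(1-h^{-\alpha})$, taken over the positive imaginary roots, and let $\rho_I$ be their half-sum. Then $|\det(1-\operatorname{Ad}h|\mathfrak g/\mathfrak h)|=|\Delta|^2D^2$. Give $A$ the Euclidean measure and $B$ mass one. For regular $h$ put $O(f)(h)=\int_{G/A}f(xhx^{-1})\,dx$, and likewise on the other Cartan subgroups.

**(F1) Characters** ([HC1]; [HS, Thm 3.6]). Let $\pi$ be admissible of finite length, with character $\Theta_\pi$. On the regular part of $\exp(\mathfrak a^-)B$,
$$D\Theta_\pi(e^Xb)=e^{-\rho(X)}\sum_q(-1)^q\Theta^{MA}_{H_q(\mathfrak n,\pi_K)}(e^Xb).$$
The numerator $N_\pi=\Delta D\Theta_\pi$ extends analytically to $H_\Omega$. There it is a finite sum $\sum_\Lambda N_{\pi,\Lambda}$ with
$$N_{\pi,\Lambda}(he^Y)=N_{\pi,\Lambda}(h)\,e^{(\Lambda-\rho_I)(Y)}.$$
Each $\Lambda\in\mathfrak h_{\mathbb C}^*$ that occurs represents the infinitesimal character of a composition factor of $\pi$, and is imaginary on $\mathfrak b$.

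**(F2) Elliptic characters** (Harish-Chandra; [AS, §4], [MPV]). Let $U$ be a Harish-Chandra module for the connected group $M^0$. Then $\sum_p(-1)^pU\otimes\wedge^p\mathfrak p_M$ is a finite virtual $K_M^0$-module. Its character at regular $b\in B^0$ is $\Theta_U(b)\det(1-b|\mathfrak p_M)$.

**(F3) Prescribing orbital integrals** ([Bo, Thm 3.2]). An invariant smooth function on the regular set equals $O(f)$ for some $f\in C_c^\infty(G)$ if and only if, on each Cartan subgroup, its product with $\Delta D$:

* has bounded support and locally bounded derivatives;
* extends smoothly off the noncompact imaginary walls;
* satisfies Harish-Chandra's jump relations.

These relations equate the jump of a derivative across a noncompact imaginary wall with a multiple of a derivative on the adjacent Cartan subgroup, taken at a point where a real root equals $1$.

We use the following special case. Let $\psi\in C_c^\infty(H)$ be $N_G(H)$-invariant and vanish near all points where a real root equals $1$. Then some $f\in C_c^\infty(G)$ has $O(f)=\psi/D$ on $H$, and $O(f)=0$ on all Cartan subgroups not conjugate to $H$. Indeed, $\Delta\psi$ is smooth, and both sides of every jump relation are zero.

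**(F4) The limit formula** ([HC2]; cf. [D, §1.3]). Let $h$ be semisimple. Take a fundamental Cartan subalgebra of $\mathfrak g_h$, that is, one without real roots, and let $A'$ be its split torus. There is a unique nonzero multiple $\mu_h$ of Haar measure on $G_h$ such that
$$\Big[\,u\mapsto\int_{G_h/A'}f(xux^{-1})\,dx\Big]_1=f(1)\qquad(f\in C_c^\infty(G_h)),$$
where the bracket is formed in $G_h$. With this measure,
$$\int_{G/G_h}f(xhx^{-1})\,dx=[O(f)]_h\qquad(f\in C_c^\infty(G)).$$

For $h\in H_\Omega$, the algebra $\mathfrak h$ is fundamental in $\mathfrak g_h$. By its definition, $\mu_h$ depends only on the group $G_h$. Its restriction to $G_h^0$ is the corresponding measure for $G_h^0$ divided by $[G_h:G_h^0]$.

If $G_h=A\times M_b$, then $\mu_h$ is $da$ times the Euler–Poincaré (Gauss–Bonnet) measure of $M_b$. To see this, test the definition on an Euler–Poincaré function of $M_b^0$. In that measure, its value at $1$ and its regular elliptic orbital integrals all equal $1$ ([La]; [D, Thms 2.3.2, 4.2.3]).

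**(F5) Algebraicity** (Selberg, Weil; [Ra, Chs. VI–VII]). Let $\Gamma'$ be an irreducible cocompact lattice in an adjoint group without compact factors, other than $PSL_2(\mathbb R)$. In a suitable basis, $\operatorname{Ad}\Gamma'$ has entries in a number field.

## 3. The trace formula, with a trace-norm bound

Put $|g|=d(gK,K)$. Let $\|f\|_k$ be the supremum of the left-invariant derivatives of $f$ of order at most $k$, in a fixed basis.

Let $\mathcal H$ be the space of $L^2$-sections of the flat bundle of $\omega$ over $\Gamma\backslash G$, for a smooth $K$-invariant Hermitian metric. Right translation is a continuous representation $\mathsf R$ on $\mathcal H$.

**Proposition 1.** *There are closed invariant subspaces $0=\mathcal H_0\subset\mathcal H_1\subset\cdots$, with dense union, whose successive quotients $\pi_j$ are irreducible and admissible. For $f\in C_c^\infty(G)$,*
$$\sum_j\operatorname{tr}\pi_j(f)=\sum_{[\gamma]}\operatorname{tr}\omega(\gamma)\operatorname{vol}(\Gamma_\gamma\backslash G_\gamma)\int_{G/G_\gamma}f(x\gamma x^{-1})\,dx.\tag2$$
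*There are $\varepsilon_j\ge0$ with $\sum\varepsilon_j<\infty$ such that, for all $T\ge0$ and all $f$ supported in $|g|\le T$,*
$$\|\pi_j(f)\|_{\rm tr}\le\varepsilon_j\,e^{cT}\|f\|_k.\tag3$$

The filtration and (2) are due to Deitmar–Monheim [DM], following [Mü]. We recall the proof in order to obtain (3).

*Proof.* Consider the elliptic operator $-\mathrm{Cas}_G+2\,\mathrm{Cas}_K$. It differs from a self-adjoint Laplacian $L\ge0$ by a first-order operator. By Keldysh's theorem, its generalised eigenspaces are finite-dimensional, consist of smooth sections, and span a dense subspace.

These spaces are stable under $K$ and the centre of $U(\mathfrak g)$. By Harish-Chandra, any finite number of them generate an admissible $(\mathfrak g,K)$-module of finite length. Each of its submodules has a $G$-invariant closure with the same $K$-finite vectors. Refining by composition series gives the $\mathcal H_j$.

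The operator $\mathsf R(f)$ has the smooth kernel $\sum_\gamma f(x^{-1}\gamma y)\omega(\gamma)$. Computing its trace in an orthonormal basis adapted to the filtration gives the left side of (2). Integrating the kernel over the diagonal gives the right side.

For $x,y$ in a fixed compact set, only terms with $|\gamma|\le T+C$ occur in the kernel. There are $O(e^{cT})$ such $\gamma$. They have word length $O(T+1)$, so $\omega(\gamma)$ and $\operatorname{Ad}\gamma^{\pm1}$ have norm $O(e^{cT})$. Hence the kernel has $C^k$-norm at most $Ce^{cT}\|f\|_k$.

Choose $n$ so that $S=(1+L)^{-n}$ is Hilbert–Schmidt. With $k=4n$ we get
$$\|S^{-1}\mathsf R(f)S^{-1}\|\le Ce^{cT}\|f\|_k.$$
Let $P_j$ be the orthogonal projection onto $\mathcal H_j\ominus\mathcal H_{j-1}$. Then
$$\pi_j(f)=(P_jS)\big(S^{-1}\mathsf R(f)S^{-1}\big)(SP_j).$$
So (3) holds with $\varepsilon_j=C\|SP_j\|_{HS}^2$, and $\sum_j\varepsilon_j=C\|S\|_{HS}^2$. ∎

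## 4. The multiplicities

For $X\in\Omega$ define
$$u_\pi(X)=\frac1{|W_M|}\int_BN_\pi(e^Xb)\,\overline{\Delta(b)}\operatorname{tr}\tau(b)\,db.\tag4$$
The next lemma removes the orientation hypothesis.

**Lemma 2.** *On $\Omega$ we have $u_\pi=\sum_\lambda m_\lambda(\pi)e^\lambda$.*

*Proof.* Both sides are analytic, so we may work on $\mathfrak a^-$. By (F1) it suffices to show, for every Harish-Chandra module $U$ of $M$, that
$$\frac1{|W_M|}\int_B|\Delta|^2\,\Theta_U\operatorname{tr}\tau\,db=\sum_p(-1)^p\dim(U\otimes\wedge^p\mathfrak p_M\otimes V_\tau)^{K_M}.\tag5$$
For $M^0$ in place of $M$, this follows from (F2) and Weyl's integration formula for $K_M^0$.

Recall that $M$ acts on $\mathfrak m_{\mathbb C}$ by inner automorphisms. An element of $B$ therefore acts as some element of $B^0$ does. Hence $B=Z_0B^0$, where $Z_0=Z_M(M^0)$ is compact.

Put $M^+=Z_0M^0$, a normal subgroup of finite index $d$ in $M$. Pull $U$ and $\tau$ back to $Z_0\times M^0$. By additivity we may assume that both are exterior tensor products. Both sides of (5) for $M^+$ then equal the corresponding sides for $M^0$, multiplied by the same dimension of $Z_0$-invariants. So (5) holds for $M^+$.

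We show that passing from $M^+$ to $M$ divides both sides by $d$. For the left side, all compact Cartan subalgebras of $\mathfrak m$ are $M^0$-conjugate. So $N_M(B)$ meets every component of $M$, and $|W_M|=d\,|W_{M^+}|$.

For the right side, let $x\in K_M$ satisfy $\det(1-x|\mathfrak p_M)\ne0$. Its centraliser in $\mathfrak m$ lies in $\mathfrak k_M$, and has full rank because $\operatorname{Ad}x$ is inner. So $x$ is conjugate into $B$, and $x\in M^+$.

Thus the character of $V=\sum(-1)^p\wedge^p\mathfrak p_M$ vanishes off $K_M\cap M^+$. It follows that $\operatorname{Ind}_{K_M\cap M^+}^{K_M}V=d\,V$. Frobenius reciprocity finishes the proof. ∎

Call $X\in\mathfrak a$ *regular* if no non-imaginary root vanishes on it.

**Proposition 3.** *For every regular $X_1\in\Omega$ there are $c,k$ such that $\operatorname{Re}\lambda(X_1)\le c$ whenever some $m_\lambda(\pi_j)\ne0$, and*
$$\sum_{j,\lambda}|m_\lambda(\pi_j)|\,e^{\operatorname{Re}\lambda(X_1)}(1+|\lambda|)^{-k}<\infty.\tag6$$

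*Proof.* Fix $b\in B$ with $\Delta(b)\neq0$ and put $h_t=e^{tX_1}b$. We prove that
$$|N_{\pi_j,\Lambda}(h_t)|\le C\varepsilon_j(1+|\Lambda|)^ke^{ct}\qquad(t\ge1),\tag7$$
uniformly in $j$ and $\Lambda$. The difficulty is that nearby exponents of $N_{\pi_j}$ could almost cancel. We separate them using Zuckerman's translation principle.

*Step 1: separating the exponents.* We may assume that $\Lambda$ represents the infinitesimal character of $\pi_j$. Let $\Lambda_{\mathbb R}$ be its real part with respect to the real span of the roots. Choose positive roots making $\Lambda_{\mathbb R}$ dominant, and let $\nu$ be their sum.

Let $F$ be the irreducible representation of the adjoint group with highest weight $\nu$. It does not depend on the choice of positive roots. Let $\pi'$ be the summand of $\pi_j\otimes F$ with generalised infinitesimal character $\Lambda+\nu$.

We have $N_{\pi_j\otimes F}=N_{\pi_j}\operatorname{tr}F$. Suppose $w\Lambda+\mu=\Lambda+\nu$, where $\mu$ is a weight of $F$ and $w$ lies in the complex Weyl group $W_{\mathbb C}$. Then $\Lambda_{\mathbb R}-w\Lambda_{\mathbb R}$ and $\nu-\mu$ are nonnegative combinations of positive roots with sum zero. Hence $\mu=\nu$ and $w\Lambda=\Lambda$. Therefore
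$$N_{\pi',\Lambda+\nu}(h)=h^\nu N_{\pi_j,\Lambda}(h).$$

The exponents of $N_{\pi'}$ lie in $W_{\mathbb C}(\Lambda+\nu)-\rho_I$. The distance of $\Lambda_{\mathbb R}+\nu$ from the walls is bounded below. So these exponents are separated by a constant $d_0>0$ independent of $j$ and $\Lambda$.

The operator $(\pi_j\otimes F)(f)$ is a matrix with entries $\pi_j(fF_{ab})$, where $F_{ab}$ are the matrix coefficients of $F$. Its trace on a closed invariant subspace is bounded by its trace norm. So (3) gives
$$|\Theta_{\pi'}(f)|\le C\varepsilon_je^{cT}\|f\|_k.$$

*Step 2: restricting to $H$.* Choose a ball $U\subset\mathfrak h$ about $0$ so small that $|1-(h_te^Y)^\alpha|$ is bounded below for all roots $\alpha$, all $Y\in U$ and all $t\ge1$. For a small ball $U'\subset\mathfrak h^\perp$, consider
$$\Psi_t(V,Y)=e^Vh_te^Ye^{-V},\qquad (V,Y)\in U'\times U.$$

For $U,U'$ small, independently of $t$, this map is injective. Indeed, if two values agree, then $e^{-V'}e^V$ normalises $\mathfrak h$. Being close to $1$, it lies in $H^0$. This forces $V=V'$ and then $Y=Y'$.

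Put $J(V)=(1-e^{-\operatorname{ad}V})/\operatorname{ad}V$. In the left trivialisation, the differential of $\Psi_t$ is
$$(\dot V,\dot Y)\mapsto\operatorname{Ad}(e^V)\big((\operatorname{Ad}(h_te^Y)^{-1}-1)J(V)\dot V+\dot Y\big).$$
Its entries and their derivatives are $O(e^{ct})$. Its determinant is $\det(\operatorname{Ad}(h_te^Y)^{-1}-1|\mathfrak g/\mathfrak h)$ times a nonvanishing function of $V$, so it is bounded away from zero. By Cramer's rule, left-invariant vector fields pull back to vector fields whose coefficients have $C^k$-norm $O(e^{ct})$.

Fix $\beta_1\in C_c^\infty(U')$ with integral one. Given $\beta\in C_c^\infty(U)$, define $f$ on the image of $\Psi_t$ by
$$f\circ\Psi_t=\beta_1(V)\,\beta(Y)\,(\Delta D)(h_te^Y)\,/\,|\operatorname{Jac}\Psi_t|,$$
and extend it by zero. Then $f$ is supported in $|g|\le Ct$, and $\|f\|_k\le Ce^{ct}\|\beta\|_{C^k}$. By Step 1,
$$\Big|\int\beta(Y)N_{\pi'}(h_te^Y)\,dY\Big|=|\Theta_{\pi'}(f)|\le C\varepsilon_je^{ct}\|\beta\|_{C^k}.$$

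*Step 3: isolating one term.* Write $N_{\pi'}(h_te^Y)=\sum_ia_ie^{\xi_i(Y)}$, with $\xi_0=\Lambda+\nu-\rho_I$. For each $i\ne0$, choose a coordinate vector $Y_i$ for which $|(\xi_0-\xi_i)(Y_i)|$ is at least a fixed multiple of $d_0$. The operator
$$\prod_{i\ne0}\frac{\partial_{Y_i}-\xi_i(Y_i)}{(\xi_0-\xi_i)(Y_i)}$$
maps the sum to $a_0e^{\xi_0}$. It has bounded order, and its coefficients are $O((1+|\Lambda|)^{|W_{\mathbb C}|})$.

Take a bump function $\beta_0\ge0$ of integral one, scaled to have radius a small fixed multiple of $(1+|\Lambda|)^{-1}$. Then $|\int\beta_0e^{\xi_0}|\ge\frac12$. Apply Step 2 with $\beta$ equal to the transposed operator applied to $\beta_0$. This gives
$$|a_0|\le C\varepsilon_j(1+|\Lambda|)^ke^{ct}.$$
Since $a_0=h_t^\nu N_{\pi_j,\Lambda}(h_t)$, this proves (7).

*Step 4: conclusion.* The function $b\mapsto|N_{\pi_j,\Lambda}(e^Xb)|$ is constant on each component of $B$. So (7) holds uniformly for all $b\in B$.

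By orthogonality on $B^0$, a term $N_{\pi_j,\Lambda}$ contributes to (4) only if $\Lambda|_{\mathfrak b}$ lies in a finite set depending on $\tau$. For such a term, $|\Lambda|\le|\lambda|+C$, where $\lambda=\Lambda|_{\mathfrak a}$. Lemma 2 now gives
$$|m_\lambda(\pi_j)|\,e^{t\operatorname{Re}\lambda(X_1)}\le C\varepsilon_j(1+|\lambda|)^ke^{ct}.$$
Letting $t\to\infty$ gives the first assertion. Taking $t=1$ gives (6), because each $\pi_j$ has at most $|W_{\mathbb C}|$ exponents. ∎

The $m_\lambda(\pi_j)$ are integers. By (6), only finitely many pairs $(j,\lambda)$ with $\lambda$ in a given bounded set have $m_\lambda(\pi_j)\ne0$. Hence each $m_\lambda$ is a finite sum, and $\{\lambda:m_\lambda\neq0\}$ is locally finite. From now on $\lambda$ ranges over this set.

If $\Omega=\mathfrak a$, apply Proposition 3 to a basis of regular vectors and to their negatives. This shows that $\operatorname{Re}\lambda$ is bounded. So for every minimal $H$, writing $\lambda=(\lambda_0,\lambda')$ as we did for $z$,
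$$\operatorname{Re}\lambda_0\le c,\qquad|\operatorname{Re}\lambda'|\le c,\qquad\sum_\lambda|m_\lambda|e^{\operatorname{Re}\lambda_0}(1+|\lambda|)^{-k}<\infty.\tag8$$

Suppose that $\omega$ is unitary. Then each $\pi_j$ is infinitesimally unitary, so its Casimir eigenvalue is real. Hence $\langle\Lambda,\Lambda\rangle$ is real. Since $\Lambda$ is imaginary on $\mathfrak b$, it follows that $\langle\lambda,\lambda\rangle$ is real. This proves the assertions about unitary $\omega$ in Theorems A and B.

## 5. The Lefschetz formula

**Proof of Theorem C.** The function $\psi_\phi$ is $N_G(H)$-invariant. On its support, $|h^\alpha|\ne1$ for every real root $\alpha$. So we may choose $f$ by (F3) and insert it in (2).

Weyl's integration formula and Lemma 2 give
$$\operatorname{tr}\pi_j(f)=\frac1{|W|}\int_H|\Delta|^2D\,\Theta_{\pi_j}\psi_\phi=\int_\Omega\phi\,u_{\pi_j}=\sum_\lambda m_\lambda(\pi_j)\int_\Omega\phi\,e^\lambda .$$
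The support of $\phi$ lies in the convex hull of finitely many regular points $X_i\in\Omega$. Integration by parts gives, for every $n$,
$$\Big|\int\phi\, e^\lambda\Big|\le C_n(1+|\lambda|)^{-n}\max_ie^{\operatorname{Re}\lambda(X_i)}.$$
By (6), the sum over $(j,\lambda)$ converges absolutely. It equals the right side of (1).

Every $\gamma\in\Gamma$ is semisimple. By (F4), its orbital integral is determined by $O(f)$ near $\gamma$ on a Cartan subgroup containing $\gamma$. If $\gamma$ is not conjugate into $\operatorname{supp}\psi_\phi$, then $O(f)$ vanishes there and $\gamma$ contributes nothing. For $[\gamma]\in\mathcal E$, (F4) shows that the contribution is exactly $I_\gamma(\phi)$. ∎

We next allow test functions of noncompact support.

**Lemma 4.** *Let $H$ be minimal. There are $a_\gamma\ge0$ with $\sum_{\mathcal E}a_\gamma e^{-cl_\gamma}<\infty$ and*
$$|I_\gamma(\phi)|\le a_\gamma\max_{w\in W,\ |\beta|\le k}|\partial^\beta\phi(wX_\gamma)|.$$
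*Moreover, there is $c_0$ such that (1) holds, with absolute convergence, for every $\phi\in C^\infty(\mathfrak a)$ whose support lies in $\Omega$ and all of whose derivatives are $O(e^{-c_0|X|})$.*

*Proof.* By cocompactness, each class has a representative with $|\gamma|\le l_\gamma+C$, and hence with word length $O(1+l_\gamma)$. So only finitely many classes have bounded length, and $|\operatorname{tr}\omega(\gamma)|\le Ce^{cl_\gamma}$.

*Volumes.* Only finitely many groups $G_h$ occur for $h\in H$. Indeed, $\mathfrak g_h$ is determined by a set of roots, and $G_h^0$ has finite index in $N_G(\mathfrak g_h)$.

Choose a smooth $f$ with $0\le f\le1$, equal to $1$ on $|g|\le T+2$ and supported in $|g|\le T+3$. If $l_\gamma\le T$, then $f(xh_\gamma x^{-1})=1$ for $|x|\le1$. The orbital integrals of $f$ at these elements, taken with the measures $|\mu_{h_\gamma}|$, are therefore bounded below by a fixed positive constant. Hence
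$$\sum_{l_\gamma\le T}|v_\gamma|\le C\int_{\Gamma\backslash G}\sum_\gamma f(x^{-1}\gamma x)\,dx\le Ce^{cT}.$$

*Small denominators.* Let $d_\gamma$ be the minimum of $1$ and the nonzero numbers $|1-h_\gamma^\alpha|$, where $\alpha$ is non-imaginary. By the product formula for $D$, the coefficients of the differential operator $\psi\mapsto[\psi/D]_{h_\gamma}$ are $O(d_\gamma^{-k})$. It remains to show that $d_\gamma\ge e^{-c(1+l_\gamma)}$.

If $\delta=0$, then $|\log|h_\gamma^\alpha||$ is a fixed positive multiple of $l_\gamma$, and $l_\gamma$ is bounded below. This gives the claim.

If $\delta\ge1$, every non-imaginary root $\alpha$ is complex. It belongs to a simple factor that is neither compact nor $\mathfrak{sl}_2(\mathbb R)$. Pass to the adjoint group modulo its compact factors, and project $\Gamma$ to the irreducible lattice factor to which $\alpha$ belongs [Ra, Ch. V]. Then (F5) applies.

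Let $b\in\mathbb N$ be a common denominator of the matrices of a finite symmetric generating set. Let $x\ne1$ be an eigenvalue of a word of length $n\ge1$. Then $b^n(x-1)$ is a nonzero algebraic integer of bounded degree, and all its conjugates have modulus at most $C^n$. Its norm has modulus at least one, so $|x-1|\ge e^{-cn}$. This proves the claim, and with it the first assertion.

*Extension of (1).* Multiply $\phi$ by dilates of a fixed cutoff and use dominated convergence. The first assertion controls the geometric side.

On the spectral side, integrate by parts. If $\Omega=\mathfrak a$, the integrals are $O((1+|\lambda|)^{-n})$. If $\delta=0$, the support lies in some half-line $t\ge t_0>0$, and the integrals are $O((1+|\lambda|)^{-n}e^{t_0\operatorname{Re}\lambda_0})$. These bounds hold for every $n$, uniformly in the cutoff, once $c_0$ exceeds the bounds for the real parts in §4. They are summable against $|m_\lambda|$ by (6). ∎

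## 6. Proof of Theorem A

Fix a smooth function $\eta$ on $\mathbb R$ with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$. Let $l_0>0$ be a lower bound for the positive lengths.

**Convergence.** On the set where $|X|\ge l_0$ and $t>0$, every derivative of $\Phi$ is $O(e^{-|y|^2/8t})$. We also have
$$a|y|-|y|^2/8t\le2a^2t.$$
So all derivatives of $\Phi e^{-z}$ are $O(e^{-c_0|X|})$ there, locally uniformly for $z$ in
$$\mathcal U=\{\operatorname{Re}s>C(1+|\operatorname{Re}\zeta|^2)\}.$$
Lemma 4 gives absolute and locally uniform convergence on $\mathcal U$.

For $(1-\eta(t))\Phi e^{-z}$, the same bounds hold locally uniformly for all $z$. This part therefore contributes an entire function $g(z)$ to $-\log Z$.

Apply (1) to $\eta(t)\Phi e^{-z}$ and carry out the Gaussian integral in $y$. On $\mathcal U$ we obtain
$$-\log Z(z)=g(z)+\sum_\lambda m_\lambda E\big(Q(z-\lambda)\big),\qquad E(w)=\int_0^\infty\eta(t)e^{-tw}\frac{dt}t.\tag9$$
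By (8), we may enlarge $C$ so that $\operatorname{Re}Q(z-\lambda)>0$ throughout.

**The function $E$.** For every $n\ge1$,
$$E'(w)=-w^{-n}\int_1^2\eta^{(n)}(t)e^{-tw}\,dt.$$
The case $n=1$ shows that $E(w)+\log w$ is entire. Hence $E$ continues to $\mathbb C\setminus(-\infty,0]$. Also $e^{-E(w)}$ is entire, and its only zero is a simple zero at $0$.

Suppose $\operatorname{Re}w\ge-R$ and $|w|\ge2R$, where $R\ge1$. Then $|w+x|\ge|w|/2$ for all $x\ge0$. Integrating $E'$ along this ray gives
$$|E(w)|\le C_{n,R}\,|w|^{-n}e^{-\operatorname{Re}w}.\tag{10}$$

**Continuation.** Let $z$ range over any ball meeting $\mathcal U$, and put $w=Q(z-\lambda)$. Since $\operatorname{Re}\lambda'$ is bounded,
$$\operatorname{Re}w\ge-\operatorname{Re}\lambda_0+\tfrac12|\operatorname{Im}\lambda'|^2-C,\qquad \operatorname{Im}w=-\operatorname{Im}\lambda_0+O(1+|\operatorname{Im}\lambda'|).$$
Together with $\operatorname{Re}\lambda_0\le c$, these give
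$$\operatorname{Re}w\ge-R,\qquad e^{-\operatorname{Re}w}\le Ce^{\operatorname{Re}\lambda_0},\qquad|\lambda|\le C(1+|w|),$$
with constants depending only on the ball.

So (10) applies on the whole ball for all but finitely many $\lambda$. By (8), those terms of (9) sum uniformly to a holomorphic function on the ball. Each of the finitely many remaining terms contributes to $Z$ the factor $Q(z-\lambda)^{m_\lambda}$ times a nowhere vanishing entire function. The $m_\lambda$ are integers, so $Z$ is meromorphic with the stated divisor.

**Comparison with [D].** Let $r=1$. Only classes conjugate into $\exp(\mathfrak a^-)B$ contribute. For these, $D(h_\gamma)=e^{|\rho|l_\gamma}\det(1-h_\gamma|\mathfrak n)$, and only the trivial coset contributes to $\psi_\phi$. Thus
$$\log Z(s)=-\sum_{[\gamma]}\frac{v_\gamma}{l_\gamma}\,\frac{\operatorname{tr}\omega(\gamma)\operatorname{tr}\tau(b_\gamma)}{\det(1-h_\gamma|\mathfrak n)}\,e^{-(s+|\rho|)l_\gamma}.$$

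Suppose that $\Gamma$ is neat and $\gamma=\gamma_0^n$ with $\gamma_0$ primitive. By (F4) and Gauss–Bonnet, $v_\gamma=l_{\gamma_0}\chi_{\gamma_0}$, where $\chi_{\gamma_0}$ is the Euler characteristic in Deitmar's product [D, §§4.1–4.2]. Expanding $1/\det(1-h_\gamma|\mathfrak n)$ in symmetric powers gives $Z(s)=Z_{P,\tau,\omega}(s+|\rho|)$.

The isomorphism $H_q\cong H^{\dim N-q}\otimes\wedge^{\rm top}\mathfrak n$ turns $m_\lambda$ into Deitmar's formula for the order. (The source writes $\breve\tau$ in its statement and $\tau$ in its proof. Our formula agrees with the latter.) ∎

## 7. Proof of Theorem B and the Corollary

**Euler factors.** Suppose for this paragraph that $\Gamma$ is neat. Then $\Gamma_{\gamma^n}=\Gamma_\gamma$ and $G^0_{\gamma^n}=G_\gamma^0$. Hence $[\gamma]\in\mathcal E$ exactly when $[\gamma^n]\in\mathcal E$, and $v_{\gamma^n}=v_\gamma$ by (F4).

Let $\gamma$ be primitive with $X_\gamma$ regular. Let $\mathfrak n_\gamma$ be the subspace contracted by $h_\gamma$, and let $\tau^W$ be the sum of the conjugates of $\tau$ under $W_M\backslash W$. The powers of $\gamma$ contribute to $\mathcal Z$ the factor
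$$\prod_{n\ge0}\det\Big(1-e^{-sl_\gamma}|\det(h_\gamma|\mathfrak n_\gamma)|^{1/2}\,\omega(\gamma)\otimes\tau^W(b_\gamma)\otimes S^n(h_\gamma|\mathfrak n_\gamma)\Big)^{v_\gamma/l_\gamma}.\tag{11}$$

**Part 1.** Now let $\Gamma$ be arbitrary. Here $\Omega=\mathfrak a$ and $\operatorname{Re}\lambda$ is bounded. So $\sigma=\langle\lambda,\lambda\rangle$ satisfies $|\sigma|\ge|\lambda|^2-C$, and only finitely many $\lambda$ have bounded $\sigma$.

Put $\varphi_s=e^{-s|X|}/|X|$ and write $\eta$ for $\eta(|X|)$. For large $\operatorname{Re}s$, Lemma 4 gives convergence and
$$-\log\mathcal Z(s)=\sum_{l_\gamma>0}I_\gamma((1-\eta)\varphi_s)+\sum_\lambda m_\lambda E_\lambda(s),\qquad E_\lambda(s)=\int\eta\,\varphi_se^\lambda .\tag{12}$$
The first sum is finite, and is an entire function of $s$.

For real $s>0$,
$$\varphi_s(X)=\int_0^\infty(4\pi u)^{-1/2}e^{-|X|^2/4u-s^2u}\,\frac{du}u.$$
Integrating against $e^\lambda$ gives, for large real $s$,
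$$E_\lambda(s)=\kappa_r(s^2-\sigma)^{-(r-1)/2}-\int(1-\eta)\varphi_se^\lambda.\tag{13}$$
The last integral is entire, because $1/|X|$ is locally integrable for $r\ge2$.

It remains to show that the terms with $|\sigma|>2R^2$ sum to a holomorphic function on $|s|<R$. A direct computation gives
$$\big((s^2-\nabla^2)\partial_s+(r-1)s\big)\varphi_s=0\qquad(X\ne0).$$
Let $\beta_s$ be the result of applying this operator to $\eta\varphi_s$. It is smooth, supported in $1\le|X|\le2$, and entire in $s$. Integration by parts gives
$$(s^2-\sigma)E_\lambda'(s)+(r-1)sE_\lambda(s)=\int\beta_se^\lambda .$$

For every $n$, the right side is $O((1+|\lambda|)^{-n})$, uniformly on $|s|\le R$. The same bound holds for $E_\lambda(s_0)$ at a fixed large real $s_0<R$. If $|\sigma|>2R^2$, then $|s^2-\sigma|\ge R^2$ on the disc. So the differential equation continues $E_\lambda$ to the disc. Gronwall's inequality along segments from $s_0$ gives
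$$E_\lambda(s)=O((1+|\lambda|)^{-n})$$
uniformly there. By (8) these terms sum uniformly, which proves Part 1.

**Part 2.** For odd $r$, the first term of (13) is an even rational function of $s$. So $\log\mathcal Z$ is meromorphic. The function
$$\theta_s=\varphi_{-s}-\varphi_s=2\sinh(s|X|)/|X|$$
is smooth on all of $\mathfrak a$, and (13) gives
$$E_\lambda(s)-E_\lambda(-s)=\int(1-\eta)\theta_se^\lambda.$$
Apply Theorem C to $(1-\eta)\theta_s$ and use (12):
$$\log\mathcal Z(-s)-\log\mathcal Z(s)=\sum_{\mathcal E}I_\gamma((1-\eta)\theta_s)-\sum_{l_\gamma>0}I_\gamma((1-\eta)\theta_s)=\sum_{l_\gamma=0}I_\gamma(\theta_s).$$
This is a finite linear combination of derivatives of $\theta_s$ at $X=0$, and hence a polynomial in $s$.

**Part 3.** If $\Gamma$ is torsion-free, only the identity has length zero. The roots in $\mathfrak n$ occur in pairs $\alpha,\bar\alpha$, so $d=\dim\mathfrak n$ is even. For small $\epsilon>0$, take
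$$\phi_\epsilon(X)=|X|^d\big(1-\eta(|X|/\epsilon)\big).$$
The left side of (1) is then $I_1(\phi_\epsilon)$. We show that it is a nonzero constant.

Let $p_I$ be the product of the positive imaginary roots. The leading homogeneous term of $p_1\psi_{\phi_\epsilon}/D$ at the identity is a nonzero multiple of $p_I|X|^d$, whose degree is the order of $\partial_1$. The imaginary factors of $\partial_1$ turn $p_I$ into a nonzero constant. So $I_1(\phi_\epsilon)$ is a fixed nonzero multiple of
$$\prod_{\{\alpha,\bar\alpha\}}\partial_{\alpha|_{\mathfrak a}}^2\;|X|^d .$$
This number is positive. Indeed, $|X|^d$ is a positive multiple of $\int_{S^{r-1}}\langle X,\xi\rangle^d\,d\xi$. So the number is a positive multiple of $\int_{S^{r-1}}\prod\alpha(\xi)^2\,d\xi$.

The spherical mean of $e^\lambda$ is a smooth function $J_\sigma$ that depends only on $\sigma=\langle\lambda,\lambda\rangle$. The right side of (1) is therefore $\sum_\sigma n_\sigma\int\phi_\epsilon J_\sigma$. If this sum were finite, it would tend to zero with $\epsilon$. So infinitely many $n_\sigma$ are nonzero.

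Choose $\sigma\ne0$ with $n_\sigma\ne0$. By Part 1, $|\mathcal Z'/\mathcal Z|$ grows like $|s-\sqrt\sigma|^{-(r+1)/2}$ near $\sqrt\sigma$. The logarithmic derivative of a meromorphic function has only simple poles, and $(r+1)/2>1$. So $\mathcal Z$ is not meromorphic. ∎

**Proof of the Corollary.** There are no real roots, so $D(h)=e^{-\rho(X)}\det(1-h|\mathfrak n)$ for all $h=e^Xb\in H$. Decomposing $\wedge^*\mathfrak n$ under $AK_M$ gives a finite sum
$$D(e^Xb)=\sum_i\epsilon_i\,e^{\mu_i(X)}\operatorname{tr}\tau_i(b),\qquad\epsilon_i=\pm1.$$
Let $\phi$ be radial. Apply (1) to each pair $(\tau_i,e^{\mu_i}\phi)$ and add with the signs $\epsilon_i$. The denominator $D$ cancels, and we get
$$[W:W_M]\sum_{\mathcal E}v_\gamma\operatorname{tr}\omega(\gamma)\,\phi(X_\gamma)=\sum_{i,\lambda}\epsilon_i\,m_\lambda^{\tau_i}\int\phi\,e^{\lambda+\mu_i}.$$
The shifted exponents still have bounded real parts and satisfy (8). So the proof of Part 1 applies unchanged to
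$$-\sum_{l_\gamma>0}v_\gamma\operatorname{tr}\omega(\gamma)\,e^{-sl_\gamma}/l_\gamma.$$
Since $v_{\gamma^n}=v_\gamma$, this series is the logarithm of the stated product. ∎
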